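# Short proofs for the dual codes of $Q^+(5,q)$, $H(5,q^2)$ and $Q(4,q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pepe, Storme and Van de Voorde classified the small-weight words in the dual codes of points and generators of $Q^+(5,q)$ for $q>124$ and of $H(5,q^2)$ for $q>893$. We derive both classifications from one elementary counting lemma, and lower these bounds to $q>113$ and $q>7$. We also give a short proof of their theorem that small blocking sets of $Q(4,q)$, $q$ even, contain an ovoid, in a range about twice as long.

## 1. Introduction

Let $\mathcal P$ be the Klein quadric $Q^+(5,q)$ or the Hermitian variety $H(5,q^2)$, with polarity $\perp$. The planes contained in $\mathcal P$ are its *generators*. A *word* is a function $c$ from the points of $\mathcal P$ to a field whose sum on every generator is zero. Its *weight* is the size of its support. Over $\mathbb F_p$, where $q=p^h$, the words form the dual code of points and generators. Our proofs work over any field.

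For a plane $\pi$ of the ambient space, let $w_\pi$ be the restriction of $1_\pi-1_{\pi^\perp}$ to $\mathcal P$. This is a word (see Section 2).

### Previous results

The main result of Pepe, Storme and Van de Voorde [7] is the classification of the words

- of weight at most $2(q^3+q^2)$ on $H(5,q^2)$, for $q>893$ [7, Theorem 43];
- of weight at most $4q+4$ on $Q^+(5,q)$, for $q>124$ [7, Theorem 32].

Improving on [4], they also show that a blocking set of $Q(4,q)$, $q$ even, of size $q^2+1+r$ with $0<r<(q+4)/6$ contains an ovoid. From this they deduce a gap in the weights of the dual code of $Q(4,q)$ [7, Corollary 14, Theorem 16].

De Boeck and Vandendriessche [3] extended the Hermitian classification to $H(2n+1,q^2)$ and to larger weights, for sufficiently large $q$. Their proof enumerates generators according to their position relative to two polar subspaces, and uses an asymptotic argument to find a subspace with many support points. We do not reprove that extension. Over the reals, Adriaensen and Wittebol [1] classified the eigenvectors for the negative eigenvalue of a polar collinearity graph that attain the weight distribution bound. These too are multiples of some $w_\pi$. We know of no other proofs of the theorems of [7] quoted above.

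### Results

The following theorems contain those three results in full.

**Theorem A.** *For every $q$, the minimum weight of a nonzero word on $H(5,q^2)$ is $2(q^3+1)$. Every nonzero word of weight less than*
$$2(q^3+1)+\tfrac13q^2(q-2)$$
*is a multiple of some $w_\pi$, and one of the following holds.*

1. *The planes $\pi,\pi^\perp$ meet the variety in Hermitian curves, and the weight is $2(q^3+1)$.*
2. *They meet it in cones over Baer sublines with a common vertex, and the weight is $2(q^3+q^2)$.*

*For $q\ge 8$ this covers all weights up to $2(q^3+q^2)$.*

For the next theorem, identify the points of $Q^+(5,q)$ with the lines of $\mathrm{PG}(3,q)$. A *regulus word* has value $\alpha\neq0$ on a regulus, $-\alpha$ on the opposite regulus, and $0$ elsewhere.

**Theorem B.** *Let $q>113$. A nonzero word on $Q^+(5,q)$ of weight at most $4q+4$ is one of the following:*

1. *a regulus word;*
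2. *a sum of two regulus words;*
3. *a word of weight $4q$, given by two points $R,R'$ and two planes $\sigma,\sigma'$ through $RR'$. It has value $\alpha$ on the pencils $(R,\sigma),(R',\sigma')$ and $-\alpha$ on the pencils $(R,\sigma'),(R',\sigma)$, except on the line $RR'$. It vanishes on $RR'$ and on all other lines.*

A *blocking set* of $Q(4,q)$ is a set of its points meeting each of its lines. An *ovoid* meets each line exactly once.

**Theorem C.** *Let $q$ be even. Every blocking set of $Q(4,q)$ with at most $q^2+1+q/3$ points contains an ovoid. The binary dual code of points and lines of $Q(4,q)$ has no weights in the interval $[q^3+2q/3,\ q^3+q)$.*

### What is simpler, and what is borrowed

For Theorem A, the new idea is to look at generators that contain exactly two support points. Those through a single point produce both $\pi$ and $\pi^\perp$. This replaces Lemmas 39–42 of [7] and the analysis after them. We need no enumeration of generators relative to $\pi$, no quadratic inequalities, and no separate treatment of curves and cones.

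For Theorem B, we keep from [7] the division into two cases and, in the second case, the plan of finding and subtracting a regulus word. The repeated improvement of estimates in [7, Lemmas 27 and 29] is replaced by one observation: the support has no 6-arc in a generator. One count of "bad points" then determines the values on both reguli.

For Theorem C, we keep the $(q+2)$-set used in [4, 7], but use no minihyper theory. The planar Lemma 4 is a variant of a theorem of Bichara and Korchmáros [2]. We prove it by Segre's product argument [8].

Lemma 1(b) appears, for the Hermitian variety, inside the proof of [7, Lemma 41]. The words $w_\pi$ come from [7], and identity (1) is in [3]. All of these are proved below. We assume only textbook facts about classical polar spaces [5, 6], which we state where they are used.

## 2. Three lemmas

Put $(s,t)=(q,1)$ for the quadric and $(s,t)=(q^2,q)$ for the Hermitian variety. Lines have $s+1$ points. Each line of $\mathcal P$ lies in $t+1$ generators. Each point of $\mathcal P$ lies on $(s+1)(st+1)$ lines of $\mathcal P$ and in $(t+1)(st+1)$ generators.

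Two distinct points of $\mathcal P$ are *neighbours* if they are perpendicular, or equivalently if they span a line of $\mathcal P$. A generator $G$ satisfies $G^\perp=G$. If $Z\in\mathcal P\setminus G$, then $Z^\perp\cap G$ is a line, the *trace* of $Z$ on $G$. The point $Z$ and its trace span a generator.

Throughout Sections 2–4, $c$ is a nonzero word with support $S$ and weight $n$. We write $c(L)$ for the sum of $c$ on $L$.

**Lemma 1.** *Let $G$ be a generator.*

*(a) A line $L\subset G$ with $c(L)\ne0$ is the trace of at least $t$ points of $S\setminus G$.*

*(b) A point $P\in S\cap G$ has at least $st$ neighbours in $S\setminus G$, and at least $st+1$ in $S$.*

*Proof.* (a) Each of the other $t$ generators through $L$ has sum zero, so it contains a point of $S\setminus L$.

(b) The number of generators meeting $G$ only in $P$ is
$$(t+1)(st+1)-1-(s+1)t=st^2.$$
Each contains a second point $Z$ of $S$. A given $Z$ lies in at most $t$ of them, since one of the $t+1$ generators through $PZ$ contains the trace of $Z$. This gives $st$ neighbours outside $G$. The generator $G$ contains another. ∎

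**Lemma 2.** *If $n\le(s+1)(st+1)$, then $|S\setminus P^\perp|\ge st$ for every $P\in S$. Consequently every nonzero word has weight at least $2(st+1)$.*

*Proof.* By the bound on $n$, some line $L$ of $\mathcal P$ meets $S$ only in $P$. Let $G$ be a generator through $L$, and let $R\in L\setminus\{P\}$. Since $c(R)=0$, the sums on the lines of $G$ through $R$ add up to $c(G)=0$. As $c(L)\neq0$, a second line of $G$ through $R$ has nonzero sum.

Varying $R$ gives $s$ distinct such lines, none through $P$. By Lemma 1(a) they are the traces of at least $st$ points of $S$, all outside $P^\perp$. With Lemma 1(b) we get $n\ge 1+(st+1)+st$. This bound is trivial if $n>(s+1)(st+1)$. ∎

For any plane $\pi$ and generator $G$ we have $G\cap\pi^\perp=\langle G,\pi\rangle^\perp$. The dimension formula gives
$$\dim(G\cap\pi)=\dim(G\cap\pi^\perp).\tag{1}$$
In particular, $w_\pi$ is a word.

**Lemma 3.** *Suppose that $\pi\cap\mathcal P$ and $\pi^\perp\cap\mathcal P$ each have at least two points, and have at most one point in common. If $S\subset\pi\cup\pi^\perp$, then $c$ is a multiple of $w_\pi$.*

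*Proof.* Take any points $X\in\pi\setminus\pi^\perp$ and $Y\in\pi^\perp\setminus\pi$ of $\mathcal P$. The line $XY$ lies in $\mathcal P$ and misses $\pi\cap\pi^\perp$. At most one of the $t+1\ge2$ generators through it meets $\pi\cap\pi^\perp$. Choose one that does not. It meets $\pi$ and $\pi^\perp$ in disjoint subspaces, which have equal dimension by (1). They are therefore the points $X$ and $Y$, and $c(X)=-c(Y)$.

Thus, for some $\alpha$, the word $c-\alpha w_\pi$ has weight at most one, so it is zero. ∎

## 3. Proof of Theorem A

A plane $\pi$ meets $H(5,q^2)$ in a Hermitian curve ($q^3+1$ points), a cone over a Baer subline ($q^3+q^2+1$ points), a line, or the whole plane. These cases occur when $\pi\cap\pi^\perp$ is empty, a point (the vertex), a line, or a plane, respectively. Hence $\pi$ and $\pi^\perp$ have the same type. The first type attains the bound of Lemma 2, which proves the statement on the minimum weight.

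Now let $n=2(st+1)+\delta$. The hypothesis on the weight says that
$$st-3\delta>2s.\tag{2}$$
In particular $n<3(st+1)$, so Lemma 2 applies. Fix $P\in S$. Let $N$ be its set of neighbours in $S$, and put $F=S\setminus P^\perp$. By Lemmas 1 and 2,
$$|N|=st+1+\delta_1,\qquad |F|=st+\delta_2,\qquad \delta_1,\delta_2\ge0,\qquad \delta_1+\delta_2=\delta.$$
Call $A\in N$ a *partner* if some generator meets $S$ in exactly $\{P,A\}$.

**All but at most $2\delta_1$ points of $N$ are partners.** Suppose there are $a$ partners. If partners are counted twice, every generator through $P$ contains at least two points of $N$. Each point of $N$ lies in $t+1$ of these generators, so
$$(t+1)(|N|+a)\ge2(t+1)(st+1).$$
Hence $a\ge st+1-\delta_1=|N|-2\delta_1$.

**Each partner is perpendicular to all but at most $\delta_2$ points of $F$.** Let $G$ be a generator with $G\cap S=\{P,A\}$. The $s$ lines of $G$ through $A$ other than $AP$ have nonzero sum. By Lemma 1(a), they are the traces of at least $st$ points of $S$. These points lie in $A^\perp\cap F$.

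**The support lies in two polar planes.** By (2) we have $a>s+1$, so some three partners span a plane. Call this plane $\pi^\perp$. Then $\pi$ contains $P$ and all but at most $3\delta_2$ points of $F$. Any partner is perpendicular to at least
$$|F|-4\delta_2=st-3\delta_2>s+1$$
points of $\pi$. These span $\pi$, so every partner lies in $\pi^\perp$. Therefore at most $2\delta_1+3\delta_2\le3\delta$ points of $S$ lie outside $\pi\cup\pi^\perp$.

If $Z$ were such a point, $Z^\perp$ would meet each of the two planes in a line. By (2), the number of neighbours of $Z$ in $S$ would be at most
$$2(s+1)+3\delta-1<st+1,$$
contrary to Lemma 1(b). So $S\subset\pi\cup\pi^\perp$.

The plane $\pi$ contains more than $s+1$ points of $\mathcal P$. It is not a generator, since it contains $P$ and a point of $F$. It therefore meets $\mathcal P$ in a curve or a cone, and Lemma 3 finishes the proof. ∎

## 4. Proof of Theorem B

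Under the Klein correspondence, neighbours are intersecting lines of $\mathrm{PG}(3,q)$, and the lines of the quadric are pencils. The generators form two families, corresponding to the points and the planes of $\mathrm{PG}(3,q)$. Distinct generators of the same family meet in exactly one point. Opposite reguli are conics in polar planes, so regulus words are indeed words.

Let $q\ge114$ and $n\le4q+4$. Call a generator *rich* if it contains at least five points of $S$. A *$k$-arc* is a set of $k$ coplanar points with no three collinear. A *tangent* to a set is a line meeting it exactly once.

### Case 1: there is a rich generator

Call a line of the quadric *long* if it contains at least $q-10$ points of $S$.

**Every rich generator $G$ contains exactly two long lines.** Put $K=S\cap G$ and $x=|K|$. Counting traces with the two parts of Lemma 1 gives:

- (i) $K$ has at most $n-x$ tangents in $G$.
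- (ii) If $T\subset K$ has at most $m$ points on every line, then $q|T|\le m(n-x)$.

Each point of $K$ lies on at least $q+2-x$ tangents, so (i) gives $x(q+3-x)\le4q+4$. This fails for $5\le x\le q-2$. Thus $x\ge q-1$ and $n-x\le3q+5$.

Let $L$ be a line containing the largest number $m$ of points of $K$, and put $y=|K\setminus L|$. By (ii),
$$m\ge \frac{q(q-1)}{3q+5}>\frac q3-1\ge37.$$
Each point of $K\cap L$ lies on at least $q-y$ tangents. So (i) gives $m(q-y)\le3q+5<10m$, and $y\ge q-9$. Now $x=m+y>q+4$, whence $n-x<3q$. By (ii), *$K$ contains no 6-arc*.

It follows that $K\setminus L$ contains no 4-arc. Otherwise we could add two points of $K\cap L$ lying on none of its six secants.

A planar set with no 4-arc has all but at most one of its points on a line. Indeed, if it has at least four points, some line contains three of them, and any two points off that line form a 4-arc with a suitable two of the three. Hence a line $L'$ contains all but at most one point of $K\setminus L$. This line is long, and by maximality so is $L$. Every other line of $G$ has at most three points of $K$. This proves the claim.

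**The long lines lie in two polar planes.** There are at most four long lines, since $5(q-10)-10>4q+4$. Each lies in two generators, both rich and one from each family. So the rich generators and the long lines are the vertices and edges of a simple, bipartite, 2-regular graph with at most four edges. This graph is a 4-cycle.

Write its vertices as $G_i=\langle L_i,L_{i+1}\rangle$, with indices modulo 4. The points $L_2\cap L_3$ and $L_4\cap L_1$ both equal the point $V=G_1\cap G_3$. Thus all four long lines pass through $V$, and
$$\pi=\langle L_1,L_3\rangle,\qquad \pi^\perp=\langle L_2,L_4\rangle$$
are polar planes. Neither is one of the $G_i$, so neither is a generator. They therefore meet the quadric in $L_1\cup L_3$ and $L_2\cup L_4$.

**The long lines cover $S$.** At most $4q+4-4(q-11)=48$ points of $S$ lie on no long line. Suppose $Z$ is one of them. It lies in at most one $G_i$. Let $G$ be that generator if it exists, and any generator through $Z$ otherwise.

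A long line not contained in $G$ has only one neighbour of $Z$. Otherwise it would span with $Z$ a rich generator different from $G$. So $Z$ has at most $4+48<q$ neighbours in $S\setminus G$, contrary to Lemma 1(b).

Lemma 3 now gives $c=\alpha w_\pi$. In $\mathrm{PG}(3,q)$ the $G_i$ are two points and two planes incident with the line $V$, and the $L_i$ are the four pencils they determine. Thus $c$ is of type 3 and has weight $4q$.

### Case 2: there is no rich generator

We show that subtracting a suitable regulus word lowers the weight by at least $2q-26$.

Take $P_1\in S$. It has at least $q+1$ neighbours in $S$, each with at least $q$ neighbours in $S\setminus\{P_1\}$. So some $P_2\in S\setminus\{P_1\}$ is a neighbour of at least $q(q+1)/(4q+3)>q/4$ of them. Each of these common neighbours has at least $q-1$ neighbours in $S\setminus\{P_1,P_2\}$. So some third point $P_3\in S$ is a neighbour of more than
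$$\frac q4\cdot\frac{q-1}{4q+2}>7$$
of them.

Two neighbours in $S$ have at most four common neighbours in $S$, because these lie in the two generators through their line. Hence $P_1,P_2,P_3$ are pairwise skew lines of $\mathrm{PG}(3,q)$. They lie in a regulus $\mathcal R'$ whose opposite regulus $\mathcal R$ contains at least eight lines of $S$.

For $X\in\mathcal R$ and $Y\in\mathcal R'$, call the point $X\cap Y$ *bad* if $c(X)+c(Y)\ne0$. The values on the lines through a point sum to zero, so each bad point lies on a line of $S$ outside $\mathcal R\cup\mathcal R'$. Such a line meets the quadric surface covered by $\mathcal R$ in at most two points. There are therefore at most $2(n-8)<8(q+1)$ bad points.

Some line of $\mathcal R'$ thus has at most seven bad points. So $c$ takes a single value $\alpha$ on all but at most seven lines of $\mathcal R$, and $\alpha\ne0$ since $|\mathcal R\cap S|\ge8$. Likewise $c$ takes a single value $\beta$ on all but at most seven lines of $\mathcal R'$. We have $\beta=-\alpha$, since otherwise there would be at least $(q-6)^2>8(q+1)$ bad points. Subtracting $\alpha(1_{\mathcal R}-1_{\mathcal R'})$ therefore removes at least $2(q-6)$ lines from the support and adds at most $14$, as claimed.

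The remaining word has weight at most $2q+30<4q$. If it is zero, $c$ is of type 1. Otherwise it has no rich generator, by Case 1, and we subtract a second regulus word. What is left has weight at most $56$, so it is zero by Lemma 1(b). Then $c$ is of type 2. ∎

## 5. Proof of Theorem C

Given a planar set $K$, define the *surplus* of a line $L$ to be $\max(|L\cap K|-2,0)$.

**Lemma 4.** *Let $q$ be even, and let $K$ be a set of $q+2$ points of $\mathrm{PG}(2,q)$. If the total surplus $u$ of all lines is at most $q/3$, then $K$ has no tangent.*

*Proof.* For every $X\in K$ we have $\sum_{L\ni X}(|L\cap K|-2)=0$. So the number of tangents at $X$ equals the total surplus of the lines through $X$. Call $X$ a *nucleus* if this number is zero. Every line through a nucleus contains exactly two points of $K$.

Suppose $X\in K$ lies on $k\ge1$ tangents. A line of surplus $e\ge1$ contains at most $3e$ points of $K$. If it passes through $X$, it contains at most $2e$ other than $X$. So the number of nuclei is at least
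$$q+1-2k-3(u-k)\ge k+1.$$

Choose a linear form $\lambda_L$ defining each line $L$ through $X$, and put
$$\rho=\prod_{L\ni X}\lambda_L^{\,|L\cap K|-2}.$$
This is a quotient of coprime binary forms of degree $k$ on the pencil at $X$. It therefore takes each value on at most $k$ lines of the pencil. The nuclei lie on distinct lines through $X$, so we obtain a contradiction by showing that $\rho(N)=\rho(N')$ for any two nuclei $N,N'$.

Choose coordinates $(x,y,z)$ with $N=(1,0,0)$, $N'=(0,1,0)$ and $X=(0,0,1)$. The other $q-1$ points of $K$ have no zero coordinate. On these points both $y/z$ and $x/z$ run through $\mathbb F_q^*$, so the product of their ratios $y/x$ is $1$.

Let $n_a$ of them lie on the line $y=ax$, for $a\in\mathbb F_q^*$. Then $\prod_a a^{n_a}=1$. Also $\prod_a a=1$, because $q$ is even. After multiplying $\rho$ by a nonzero constant, we have $\rho=\prod_a(ax+y)^{n_a-1}$. Hence
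$$\rho(N)=\prod_a a^{n_a-1}=1=\rho(N').\qquad∎$$

For even $q$, the quadrangle $Q(4,q)$ is isomorphic to $W(q)$ [6, 3.2.1]. The points of $W(q)$ are those of $\mathrm{PG}(3,q)$. Its lines are the *isotropic* lines $L=L^\perp$ of a symplectic polarity. The isotropic lines through a point $P$ are the $q+1$ lines through $P$ in the plane $P^\perp$.

It suffices to show that a *minimal* blocking set $B$ of $W(q)$ with $|B|=q^2+1+r$ and $r\le q/3$ is an ovoid. Write $b(U)=|B\cap U|$. For a point $P$ and any line $L$ of $\mathrm{PG}(3,q)$, put
$$E(P)=b(P^\perp)+q\,b(P)-(q+1),\qquad \varepsilon(L)=b(L)+b(L^\perp)-2.$$
The number $E(P)$ is the sum of $b(M)-1$ over the isotropic lines $M$ through $P$, so $E(P)\ge0$. As $P$ runs over $L$, the plane $P^\perp$ runs over the planes through $L^\perp$. Therefore
$$\sum_{P\in L}E(P)=|B|+q\,b(L^\perp)+q\,b(L)-(q+1)^2=r+q\,\varepsilon(L).\tag{3}$$
Since $r<q$, this gives $\varepsilon(L)\ge0$. By minimality, each $X\in B$ lies on an isotropic line $L$ with $b(L)=1$. For that line, (3) gives $E(X)\le r$, that is,
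$$b(X^\perp)\le r+1.\tag{4}$$

Suppose that two points $X,Y\in B$ lie on an isotropic line. There are $q$ lines $H\neq XY$ through $X$ in $Y^\perp$. Their polar lines are the $q$ lines other than $XY$ through $Y$ in $X^\perp$. By (4), at most $r-1$ lines of each kind contain a second point of $B$. Since $2(r-1)<q$, we can choose $H$ with
$$H\cap B=\{X\},\qquad H^\perp\cap B=\{Y\}.$$
By (3), the values of $E$ on $H^\perp$ sum to $r<q$. So some $P\in H^\perp\setminus\{Y\}$ has $E(P)=0$.

As $P\notin B$, the set $K=\{P\}\cup(B\cap P^\perp)$ consists of $q+2$ points of the plane $P^\perp$. The line $H$ lies in this plane. It misses $P$, since otherwise $H=XP$ would be isotropic and would contain $Y$. Thus $H$ is a tangent to $K$.

Each line of $P^\perp$ through $P$ has exactly two points of $K$. Each of the other $q^2$ lines $L$ of $P^\perp$ has surplus at most $\varepsilon(L)$. These lines cover each of the $q+1$ points of $B\cap P^\perp$ exactly $q$ times. Their polar lines meet $P^\perp$ only in $P$ and cover each point outside $P^\perp$ once. So the total surplus is at most
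$$\sum_L\varepsilon(L)=q(q+1)+\bigl(|B|-q-1\bigr)-2q^2=r\le q/3.$$
This contradicts Lemma 4. Hence $B$ is an ovoid.

Finally, suppose that a word of the binary dual code has weight $q^3+q-r$ with $0<r\le q/3$. The complement $B$ of its support has $q^2+1+r$ points and meets every line of $Q(4,q)$ in an odd number of points. So $B$ contains an ovoid $O$. Then $B\setminus O$ has $r>0$ points and meets every line in an even number of points. The $q+1$ lines through one of its points give $r\ge q+2$, a contradiction. ∎
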